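\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Binary curves and normalization at one node]{Koszul cohomology of binary curves\\ and normalization at one node}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Colombo and Frediani that property $N_p$ passes from the generic Prym-canonical binary curve of genus $g-1$ to the generic one of genus $g$. When sections are ordered by their vanishing along one branch of a node, the leading coefficient of a nonzero Koszul cycle is a nonzero Koszul cycle on the partial normalization at that node. Hence a single node suffices, and the curve need not be generic. The same observation applies to canonical binary curves.
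\end{abstract}

\maketitle

\section{Introduction}

Given line bundles $L$ and $F$ on a complex projective curve $C$, Green \cite{G} considered the spaces $\Lambda^pH^0(L)\otimes H^0(F\otimes L^q)$ with the differential
\[
\delta(t_1\wedge\dots\wedge t_p\otimes s)=\sum_{i=1}^p(-1)^{i-1}\,t_1\wedge\dots\wedge\widehat{t_i}\wedge\dots\wedge t_p\otimes t_is .
\]
The homology in bidegree $(p,q)$ is the Koszul group $K_{p,q}(C,F,L)$, and $F$ is omitted when it is trivial. As in \cite{CF}, \emph{property $N_p$} will refer to the vanishing of $K_{p,2}(C,L)$; we include in it the requirement that $L$ be globally generated. Remark~\ref{rem:Np} compares this with the usual definition.

For a general curve of genus $g$, Green's conjecture asks that $\omega_C$ have property $N_p$ for $p\le[\frac{g-3}{2}]$. This is a theorem of Voisin \cite{V1,V2}. The Prym-Green conjecture of Farkas and Ludwig \cite{FL} asks the same of $\omega_C\otimes A$, with $A$ of order two, for $p\le[\frac g2]-3$. Farkas and Kemeny \cite{FK} proved it in odd genus. In even genus it was checked by computer in \cite{CEFS} up to $18$, except for $8$ and $16$, and in the preprint \cite{PW} from $20$ to $30$. It fails in genus $8$ \cite{CFVV} and, by the preprint \cite{T}, in genus $16$.

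Colombo and Frediani \cite{CF} studied both conjectures on binary curves, which are unions of two smooth rational curves crossing at $g+1$ points (for the canonical case see also \cite{FT}). Their main theorem \cite[Theorem~3.2]{CF} is an induction step: for $p\le[\frac g2]-3$, property $N_p$ for the generic Prym-canonical binary curve of genus $g-1$ implies property $N_p$ for the generic one of genus $g$. By duality, one has to show that certain Koszul cycles are zero. They first restrict the shape of a cycle by a calculation with an explicit parametrization. They then eliminate its terms by projecting from $p+3$ nodes in turn, applying the hypothesis to each of the $p+3$ partial normalizations.

Here the calculation and the successive projections are replaced by one comparison of vanishing orders, Lemma~\ref{lem:lead}. It shows that $\omega_C\otimes A$ inherits property $N_p$ from the partial normalization at any \emph{one} node (Theorem~\ref{thm:one}). The binary curve may be special and $A$ need not be torsion. The theorem of Colombo and Frediani is a special case (Corollary~\ref{cor:CF}). The same lemma gives the canonical analogue \cite[Theorem~4.2]{CF}, again without genericity (Theorem~\ref{thm:can}). We do not revisit the computer verifications in \cite{CF}.

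The reduction by duality and the use of a partial normalization are taken from \cite{CF}. Contracting a cycle with evaluation at points goes back to Green's vanishing theorem \cite[(3.a.1)]{G}. It was developed as \emph{projection of syzygies} by Ehbauer \cite{E} and Aprodu \cite{A}; see \cite{K} for projection from a node. The obstacle in that method is that the projection of a nonzero class from a prescribed point may vanish. Aprodu \cite[Lemma~4.1]{A}, who treats $K_{p,1}$ on smooth curves, projects from a general point and then uses semicontinuity, while Colombo and Frediani move on to other nodes. What we add is that one can stay at the given node and take the first nonzero term of the cycle with respect to the osculating flag of one branch.

\section{Binary curves and their Prym-canonical models}

\subsection{Binary curves and partial normalizations}\label{ss:bin}

Take two copies $C_1,C_2$ of $\PP^1$, distinct points $x_1,\dots,x_{g+1}\in C_1$ and distinct points $y_1,\dots,y_{g+1}\in C_2$. Identifying each $x_i$ with $y_i$ to form a node $P_i$ gives a binary curve $C$ of genus $g$. Let $\Pic^0(C)$ be the group of line bundles of degree zero on both components. An element $A\in\Pic^0(C)$ is given by gluing constants $h_1,\dots,h_{g+1}\in\mathbb C^*$, up to a common factor. It is trivial if the $h_i$ are all equal, and otherwise it has no nonzero section.

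A section of $\omega_C\otimes A$ is a pair $(\alpha_1,\alpha_2)$ of rational $1$-forms on $C_1$ and $C_2$, regular except for at most simple poles at the nodes, such that
\[
\Res_{y_i}\alpha_2=-h_i\Res_{x_i}\alpha_1\qquad(1\le i\le g+1).
\]
It vanishes at $P_i$ exactly when these two residues are zero. A form on $\PP^1$ with simple poles is determined by its residues, which are arbitrary numbers with sum zero. So the sections correspond bijectively to the vectors $(\rho_i)=(\Res_{x_i}\alpha_1)$ with $\sum\rho_i=\sum h_i\rho_i=0$. In particular $h^0(\omega_C)=g$, and $h^0(\omega_C\otimes A)=g-1$ for nontrivial $A$.

The partial normalization $\tilde C$ of $C$ at a node $P$ is the binary curve of genus $g-1$ obtained by omitting that identification. Let $\tilde A$ be the pull-back of $A$. The description above gives two facts, valid for every $A$ including $\OO_C$.
\begin{itemize}
\item[(a)] A nonzero section of $\omega_C\otimes A$ has nonzero restriction to $C_1$.
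\item[(b)] The sections of $\omega_{\tilde C}\otimes\tilde A$ are the sections of $\omega_C\otimes A$ that vanish at $P$.
\end{itemize}
The identifications in (b) respect products, since on both curves pairs of forms are multiplied componentwise.

\subsection{The Prym-canonical model}\label{ss:prym}

Put $k=[\frac g2]$, and let $z$ be a coordinate on $\PP^1$. The Prym-canonical binary curve with parameters $a_{i,j}$ is the pair $(C,A)$ given by
\begin{gather*}
x_i=a_{i,1},\quad y_i=a_{i,2}\quad(1\le i\le g-1),\qquad x_g=y_g=0,\qquad x_{g+1}=y_{g+1}=\infty,\\
h_i=-1\ \text{ for } k<i\le g,\qquad h_i=1\ \text{ otherwise.}
\end{gather*}
These are the curves of \cite[\S2.2]{CF}. Indeed, $H^0(\omega_C\otimes A)$ has the basis
\[
\Big(\frac{dz}{z-x_i},\frac{-dz}{z-y_i}\Big)\quad(i\le k),\qquad
\Big(\frac{x_i\,dz}{z(z-x_i)},\frac{y_i\,dz}{z(z-y_i)}\Big)\quad(k<i<g).
\]
Multiplying the second group by a common nonzero constant and clearing denominators gives the maps $C_j\to\PP^{g-2}$ written there. We shall have no further use for this basis.

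\section{Property $N_p$ in the Prym-canonical case}

Let $C$ be a binary curve of genus $g$ and let $A\in\Pic^0(C)$. Put
\[
L=\omega_C\otimes A,\qquad T=H^0(L),\qquad H=H^0(\omega_C),\qquad n=\dim T,
\]
and consider the spaces of cycles
\[
Z_l=\ker\big(\delta:\Lambda^lT\otimes H\to\Lambda^{l-1}T\otimes H^0(\omega_C\otimes L)\big).
\]

If $L$ is globally generated, Green's duality theorem \cite[\S2.c]{G} states that
\begin{equation}\label{eq:green}
K_{p,q}(C,L)^\vee\cong K_{n-2-p,\,2-q}(C,\omega_C,L).
\end{equation}
We recall why this holds on a nodal curve as well. Let $M=\ker(T\otimes\OO_C\to L)$. The sequences $0\to\Lambda^{i+1}M\to\Lambda^{i+1}T\otimes\OO_C\to\Lambda^iM\otimes L\to0$ give
\begin{align*}
K_{p,q}(C,F,L)&\cong\coker\big(\Lambda^{p+1}T\otimes H^0(F\otimes L^{q-1})\to H^0(\Lambda^pM\otimes F\otimes L^q)\big)\\
&\cong\ker\big(H^1(\Lambda^{p+1}M\otimes F\otimes L^{q-1})\to\Lambda^{p+1}T\otimes H^1(F\otimes L^{q-1})\big).
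\end{align*}
Since $\Lambda^{p+1}M^\vee\cong\Lambda^{n-2-p}M\otimes L$, Serre duality turns the kernel describing $K_{p,q}(C,L)$ into the cokernel describing the right side of \eqref{eq:green}. For nontrivial $A$ we have $n=g-1$ and $H^0(\omega_C\otimes L^{-1})=0$, so the case $q=2$ reads
\begin{equation}\label{eq:dual}
K_{p,2}(C,L)^\vee\cong Z_{g-3-p}.
\end{equation}

Now fix any node $P$, and mark with a tilde the corresponding objects on the partial normalization at $P$. By (b), the subspaces $\tilde T\subset T$ and $\tilde H\subset H$ consist of the sections vanishing at $P$, and
\[
\tilde Z_l=Z_l\cap(\Lambda^l\tilde T\otimes\tilde H).
\]
For a section $s$ of a line bundle on $C$, let $\ord s\in\{0,1,\dots,\infty\}$ be the order of vanishing at $P$ of the restricted section $s|_{C_1}$. By (a), we can choose a basis $t_1,\dots,t_n$ of $T$ with
\[
\ord t_1<\ord t_2<\dots<\ord t_n<\infty .
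\]
Let $l\ge1$ and $0\ne v\in\Lambda^lT\otimes H$. Let $m$ be the least index such that $t_m$ occurs in the exterior factor of $v$, and put $U=\langle t_{m+1},\dots,t_n\rangle$. Then
\begin{equation}\label{eq:split}
v=t_m\wedge w+v',\qquad 0\ne w\in\Lambda^{l-1}U\otimes H,\qquad v'\in\Lambda^lU\otimes H .
\end{equation}
We call $w$ the \emph{leading coefficient} of $v$.

\begin{lemma}\label{lem:lead}
For $l\geq 1$, the leading coefficient of a nonzero element of $Z_l$ is a nonzero element of $\tilde Z_{l-1}$.
\end{lemma}

\begin{proof}
Applying $\delta$ to \eqref{eq:split} gives
\[
0=-\,t_m\wedge\delta w+(t_m\cdot w+\delta v'),
\]
where $t_m\cdot w$ is obtained by multiplying the factor $H$ of $w$ by $t_m$. The exterior factors of $\delta w$, $t_m\cdot w$ and $\delta v'$ involve only $U$, so
\[
\delta w=0\qquad\text{and}\qquad t_m\cdot w=-\delta v'.
\]
Expand $w$ in a basis of $\Lambda^{l-1}U$, and let $s\in H$ be any of its components. The second equation gives $t_ms=\sum_{i>m}t_is_i$ for some $s_i\in H$. The right side has order greater than $\ord t_m$. Hence $\ord s>0$, that is, $s\in\tilde H$. Moreover $U\subset\tilde T$, because $\ord t_i>\ord t_m\ge0$ for $i>m$. Thus $w$ is a cycle lying in $\Lambda^{l-1}\tilde T\otimes\tilde H$.
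\end{proof}

\begin{theorem}\label{thm:one}
Let $C$ be any binary curve of genus $g$, let $A\in\Pic^0(C)$, and let $0\le p\le g-4$. Suppose that, on the partial normalization $\tilde C$ at some node $P$, the bundle $\tilde A$ is nontrivial and $\omega_{\tilde C}\otimes\tilde A$ has property $N_p$. Then $\omega_C\otimes A$ has property $N_p$.
\end{theorem}

\begin{proof}
The sections in $\tilde T$ generate $L$ away from $P$, and $P$ is not a base point because $\dim\tilde T=g-2<\dim T$. So \eqref{eq:dual} applies to both curves. Put $l=g-3-p\ge1$. The hypothesis says that $\tilde Z_{l-1}=0$. Lemma~\ref{lem:lead} gives $Z_l=0$, that is, $K_{p,2}(C,L)=0$.
\end{proof}

\begin{corollary}[{Colombo--Frediani \cite[Theorem~3.2]{CF}}]\label{cor:CF}
Let $0\le p\le[\frac g2]-3$. If the Prym-canonical binary curve of genus $g-1$ has property $N_p$ for generic values of its parameters, then so does the Prym-canonical binary curve of genus $g$.
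\end{corollary}

\begin{proof}
Let $(C,A)$ be as in \S\ref{ss:prym}. Normalize at $P_r$, where $r=1$ for even $g$ and $r=g-1$ for odd $g$. Among the remaining nodes $P_i$ with $i\le g-1$, the first $[\frac{g-1}2]$ have $h_i=1$ and the others have $h_i=-1$. So $(\tilde C,\tilde A)$ is the Prym-canonical binary curve of genus $g-1$ with parameters $a_{i,j}$, $i\ne r$. These are generic when the parameters of $C$ are. Since $p\le g-4$, Theorem~\ref{thm:one} applies.
\end{proof}

The bound $[\frac g2]-3$ is the same for $g=2k$ and $g=2k+1$. So, as observed in \cite{CF}, the Prym-Green conjecture for the generic Prym-canonical binary curve passes from genus $2k$ to genus $2k+1$.

\begin{remark}\label{rem:Np}
Property $N_p$ is usually defined by the vanishing of $K_{i,q}(C,L)$ for all $i\le p$ and $q\ge2$. For $A$ nontrivial, $L$ globally generated and $0\le p\le g-3$, this is equivalent to $K_{p,2}(C,L)=0$. Indeed, the groups with $q\ge3$ vanish by \eqref{eq:green}, since $H^0(\omega_C\otimes L^{2-q})=0$. For $q=2$ use \eqref{eq:dual} and the implication $Z_{l-1}=0\Rightarrow Z_l=0$ for $l\ge 1$, which follows from Lemma~\ref{lem:lead}. In particular the ample bundle $L$ of Theorem~\ref{thm:one} is normally generated, so it embeds $C$ in $\PP^{g-2}$.
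\end{remark}

\section{Property $N_p$ in the canonical case}

Now take $A=\OO_C$, so that $T=H$ and $n=g$. Lemma~\ref{lem:lead} still applies. The only change is that there are boundaries: \eqref{eq:green} becomes
\begin{equation}\label{eq:dualcan}
K_{p,2}(C,\omega_C)^\vee\cong Z_l/\delta(\Lambda^{l+1}H),\qquad l=g-2-p .
\end{equation}

\begin{theorem}\label{thm:can}
Let $C$ be any binary curve of genus $g$, let $\tilde C$ be its partial normalization at one node, and let $0\le p\le g-4$. If $\omega_{\tilde C}$ has property $N_p$, then so does $\omega_C$.
\end{theorem}

\begin{proof}
Global generation follows as in Theorem~\ref{thm:one}, because $\dim\tilde H<\dim H$. Put $l=g-2-p\ge2$, and suppose that some $v\in Z_l$ is not a boundary. Choose such a $v$ for which the index $m$ in \eqref{eq:split} is as large as possible. By Lemma~\ref{lem:lead} its leading coefficient $w$ lies in $\tilde Z_{l-1}$. The hypothesis and \eqref{eq:dualcan} for $\tilde C$ give $w=\delta u$ with $u\in\Lambda^l\tilde H$.

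We claim that $u\in\Lambda^lU$. If a monomial $t_I=t_{i_1}\wedge\dots\wedge t_{i_l}$ occurs in $u$, then $t_{I\setminus\{i\}}\otimes t_i$ occurs in $\delta u$ for every $i\in I$, since no other monomial contributes to that term. As $\delta u\in\Lambda^{l-1}U\otimes H$ and $l\ge2$, all indices in $I$ exceed $m$. This proves the claim. Therefore
\[
v+\delta(t_m\wedge u)=v'+u\otimes t_m\in\Lambda^lU\otimes H .
\]
This cycle is not a boundary and has a larger index $m$ than $v$, a contradiction.
\end{proof}

\begin{remark}
A partial normalization of a generic binary curve is generic, so Theorem~\ref{thm:can} gives \cite[Theorem~4.2]{CF}. The bound on $p$ loses nothing: by \eqref{eq:green} we have $K_{g-3,3}(\tilde C,\omega_{\tilde C})\ne0$, so $\omega_{\tilde C}$ never has property $N_p$ in the usual sense for $p\ge g-3$.
\end{remark}

\begin{thebibliography}{CFVV}

\bibitem[A]{A} M. Aprodu, \emph{On the vanishing of higher syzygies of curves}, Math. Z. 241 (2002), 1--15; arXiv:math/0110120.

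\bibitem[CEFS]{CEFS} A. Chiodo, D. Eisenbud, G. Farkas, F.-O. Schreyer, \emph{Syzygies of torsion bundles and the geometry of the level $\ell$ modular variety over $\overline{\mathcal M}_g$}, Invent. Math. 194 (2013), 73--118.

\bibitem[CFVV]{CFVV} E. Colombo, G. Farkas, A. Verra, C. Voisin, \emph{Syzygies of Prym and paracanonical curves of genus 8}, \'Epijournal G\'eom. Alg\'ebrique 1 (2017), Art. 7.

\bibitem[CF]{CF} E. Colombo, P. Frediani, \emph{On the Koszul cohomology of canonical and Prym-canonical binary curves}, arXiv:1207.3230.

\bibitem[E]{E} S. Ehbauer, \emph{Syzygies of points in projective space and applications}, in: Zero-dimensional schemes (Ravello, 1992), de Gruyter, Berlin, 1994, 145--170.

\bibitem[FK]{FK} G. Farkas, M. Kemeny, \emph{The generic Green--Lazarsfeld secant conjecture}, Invent. Math. 203 (2016), 265--301.

\bibitem[FL]{FL} G. Farkas, K. Ludwig, \emph{The Kodaira dimension of the moduli space of Prym varieties}, J. Eur. Math. Soc. 12 (2010), 755--795.

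\bibitem[FT]{FT} M. Franciosi, E. Tenni, \emph{Green's conjecture for binary curves}, arXiv:1402.5780.

\bibitem[G]{G} M. Green, \emph{Koszul cohomology and the geometry of projective varieties}, J. Differential Geom. 19 (1984), 125--171.

\bibitem[K]{K} M. Kemeny, \emph{Projecting syzygies of curves}, arXiv:1811.01105.

\bibitem[PW]{PW} S. Payne, T. Willwacher, \emph{The Prym-Green conjecture in even genera up to 30}, arXiv:2610.05646.

\bibitem[T]{T} H. L. Truong, \emph{On the Prym-Green conjecture in genus 16}, arXiv:2612.22283.

\bibitem[V1]{V1} C. Voisin, \emph{Green's generic syzygy conjecture for curves of even genus lying on a $K3$ surface}, J. Eur. Math. Soc. 4 (2002), 363--404.

\bibitem[V2]{V2} C. Voisin, \emph{Green's canonical syzygy conjecture for generic curves of odd genus}, Compos. Math. 141 (2005), 1163--1190.

\end{thebibliography}

\end{document}
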